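\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Asymptotically Optimal Reordering for Triangular Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mr}{\operatorname{maxroot}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\maketitle

\begin{abstract}
Oswald and Zhou \cite{oz} proved that a positive semidefinite matrix $B$ with unit diagonal can be reordered so that its strictly lower triangular part has norm at most $32.42\|B\|$, and asked for a better constant. We show that the worst case is $(2\|B\|-1)/\pi+o(1)$ as $\|B\|\to\infty$. In particular, the optimal constant is $2/\pi$ for all matrices of sufficiently large norm. We also construct an interlacing family on orderings. It gives the constant $1.79$ with no restriction on the norm, and lowers the constant for arbitrary Hermitian matrices from $2907$ to $3.58$.
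\end{abstract}

\section{Introduction}
Let $B$ be an $n\times n$ complex Hermitian matrix and $\sigma$ an ordering of its indices. The triangular truncation $L_\sigma(B)$ keeps the entries $B_{jk}$ for which $k$ precedes $j$, and sets the others to zero. Its operator norm governs the standard convergence bounds for the Gauss--Seidel, SOR and Kaczmarz iterations. For a bad ordering this norm can be of order $\|B\|\log n$, so it is natural to study
\[
\ell(B)=\min_\sigma\|L_\sigma(B)\|.
\]

Kashin, and later Bourgain and Tzafriri, obtained dimension-free bounds for weaker norms of a reordered truncation (see the discussion in \cite{oz}). Following a suggestion of Kashin, Oswald and Zhou \cite{oz} treated the operator norm using the solution of the Kadison--Singer problem \cite{mss2}. They proved that $\ell(B)\le 2907\|B\|$ in general, and that $\ell(B)\le32.42\|B\|$ when $B$ is positive semidefinite with unit diagonal. They left open the problem of improving the latter constant, which enters their bound for SOR. Their proof turns a paving into $r$ blocks of relative norm $\epsilon$ into the constant $(r-1)/(1-\epsilon)$. Large all-ones matrices force $\epsilon\ge1/r$, so no paving theorem can bring this below $2$.

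In this paper we solve the problem asymptotically, including the second-order term. Let $F(\Lambda)$ be the supremum of $\ell(B)$ over all positive semidefinite matrices, of any size, with unit diagonal and norm at most $\Lambda$. We prove (Theorem~\ref{main}) that
\[
F(\Lambda)=\frac{2\Lambda-1}{\pi}+O\!\left(\frac{\log\Lambda}{\sqrt\Lambda}\right)\qquad(\Lambda\ge2).
\]
Thus the all-ones matrix is extremal up to a vanishing additive error, and the sharp inequality $\ell(B)\le\frac2\pi\|B\|$ holds once $\|B\|$ exceeds an absolute constant. Since $\|B\|\ge n/\operatorname{rank}B$, this covers every sufficiently overdetermined Kaczmarz system. We also prove (Theorem~\ref{uniform}) that $\ell(B)\le1.79\|B\|$ for every positive semidefinite matrix, and $\ell(B)\le3.58\|B\|$ for every Hermitian matrix.

These bounds apply directly to SOR. Let $B$ be positive semidefinite with unit diagonal and least nonzero eigenvalue $\lambda$. By \cite[Section 3]{oz}, one sweep with relaxation parameter $\omega=1/(1+\|L_\sigma(B)\|)$ multiplies the squared energy error by at most $1-\lambda/(1+2\|L_\sigma(B)\|)$. For the best ordering this is now at most $1-(\pi/4-o(1))\lambda/\|B\|$ as $\|B\|\to\infty$. The previous coefficient was about $1/65$.

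The uniform bounds come from an interlacing family \cite{mss1} on partially specified orderings. Its expected characteristic polynomial can be evaluated exactly, and turns out to be a limit of shifted mixed characteristic polynomials. For the sharp bound, we express the singular values of $L_\sigma(B)$ through a palindromic product of unitary matrices. Repeated Kadison--Singer partitions then give an ordering for which this product is almost a scalar.

We do not prove the constant $2/\pi$ for every matrix. Our results give it when $\|B\|$ is large or close to $1$. In the remaining compact range of norms they give $1.79$, and we do not know whether $2/\pi$ holds there. The proofs also establish only the existence of the orderings, and we make no claim about finding them efficiently.

\section{Interlacing Families}
We write $\mr p$ for the largest root of a real-rooted polynomial $p$. On monic real-rooted polynomials of a fixed degree, it is a continuous function of the coefficients. We write $A[T]$ for the principal submatrix of $A$ on $T$, and $\partial_j$ for $\partial/\partial z_j$.

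\begin{definition}
An \emph{interlacing family} is a finite rooted tree whose nodes carry monic polynomials of one degree. The polynomial at an internal node must be the average of those at its children, and every convex combination of the polynomials at its children must be real-rooted.
\end{definition}

\begin{lemma}[Section 4 of \cite{mss1}]\label{leaf}
In an interlacing family, some leaf has largest root at most that of the polynomial at the root of the tree.
\end{lemma}

Our source of real-rootedness is the following result.

\begin{theorem}[Section 4 of \cite{mss2}]\label{mixed}
For positive semidefinite $A_1,\dots,A_n$, the mixed characteristic polynomial
\[
\prod_{j=1}^n(1-\partial_j)\det\Big(yI+\sum_jz_jA_j\Big)\Big|_{z=0}
\]
is real-rooted in $y$. If $w_1,\dots,w_n$ are independent, finitely supported random vectors with $\E w_jw_j^*=A_j$, then it equals $\E\det(yI-\sum_jw_jw_j^*)$.
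\end{theorem}

We will use it for random principal submatrices, as in work on paving \cite{lr,rs}.

\begin{lemma}\label{labels}
Let $\Omega$ be finite and let $\mathbf A$ be a Hermitian matrix indexed by $[n]\times\Omega$. Let $\omega_1,\dots,\omega_n\in\Omega$ be independent, with arbitrary distributions, and put $T=\{(j,\omega_j):j\in[n]\}$. Then $\E\det(xI-\mathbf A[T])$ is real-rooted.
\end{lemma}
\begin{proof}
For large $c$, the matrix $\mathbf A+cI$ is the Gram matrix of vectors $w_{j,\omega}\in\mathbb C^D$, where $D=n|\Omega|$. With $y=x+c$,
\[
y^{D-n}\det(xI-\mathbf A[T])=\det\Big(yI-\sum_jw_{j,\omega_j}w_{j,\omega_j}^*\Big).
\]
Take expectations and apply Theorem~\ref{mixed}.
\end{proof}

\section{The Ordering Interlacing Family}
Fix a Hermitian matrix $P$ with $0\preceq P\preceq I$. For an ordering $\sigma$, define
\[
H_\sigma=i\big(L_\sigma(P)-L_\sigma(P)^*\big).
\]
This is Hermitian with zero diagonal, and $2L_\sigma(P)=P-\diag P-iH_\sigma$. Both $P$ and $\diag P$ lie between $0$ and $I$, so
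\begin{equation}\label{LH}
\|L_\sigma(P)\|\le\tfrac12\big(1+\|H_\sigma\|\big).
\end{equation}

An interlacing family controls only one end of the spectrum, and we need both. We use a device of Ravichandran and Srivastava \cite{rs}. For Hermitian $n\times n$ matrices $A,A'$ with zero diagonal, let
\[
\mu[A,A'](x)=\E_T\,\det(xI-A[T])\det(xI-A'[T^c]),
\]
where $T$ is a uniformly random subset of $[n]$. This is real-rooted, by Lemma~\ref{labels} applied to $A\oplus A'$. The next lemma is theirs, and we include a proof for completeness.

\begin{lemma}\label{twosided}
The largest eigenvalues of $A$ and $A'$ are both at most $2\mr\mu[A,A']$.
\end{lemma}
\begin{proof}
We first show that replacing a nonzero row of $A'$, and the matching column, by zero cannot increase the largest root. Multiply that row and column by $\sqrt s$, where $s\ge0$, and call the resulting polynomial $f_s$. It is real-rooted, and it is affine in $s$ because the diagonal of $A'$ vanishes. Its two leading nontrivial coefficients show that its roots sum to zero, while their sum of squares tends to infinity with $s$. Hence $\mr f_s\to\infty$.

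Suppose that $\mr f_1<\rho=\mr f_0$. By continuity, $\mr f_s=\rho$ for some $s>1$. Then $f_0(\rho)=f_s(\rho)=0$, so $f_1(\rho)=0$, a contradiction.

Removing all the rows in turn gives $\mr\mu[A,0]\le\mr\mu[A,A']$. Expansion in principal minors shows that $\mu[A,0](x)=\det(xI-A/2)$. This proves the claim for $A$, and the claim for $A'$ is symmetric.
\end{proof}

Define
\[
q(x)=\E_\sigma\,\mu[H_\sigma,-H_\sigma](x),
\]
where $\sigma$ is a uniformly random ordering.

\begin{lemma}\label{select}
The polynomial $q$ is real-rooted, and some ordering satisfies $\|H_\sigma\|\le2\mr q$.
\end{lemma}
\begin{proof}
Fix $N$. Give each index $j$ an independent uniform time $t_j\in[N]$ and an independent uniform sign $\varepsilon_j$. Let $\sigma$ order the indices lexicographically by $(t_j,j)$. Consider the Hermitian matrix
\[
\mathbf A_{(j,t,\varepsilon),(k,t',\varepsilon')}=\mathbf 1_{\varepsilon=\varepsilon'}\;\varepsilon\, i\,\sgn\big((t,j),(t',k)\big)\,P_{jk},
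\]
where $\sgn$ is $1$, $0$ or $-1$ according as its first argument is lexicographically larger than, equal to, or smaller than its second. The principal submatrix selected by the labels $(t_j,\varepsilon_j)$ is $H_\sigma[T]\oplus(-H_\sigma[T^c])$, where $T=\{j:\varepsilon_j=1\}$.

A node of our tree specifies $t_1,\dots,t_k$, and its children specify $t_{k+1}$. Its polynomial is the conditional expectation of the characteristic polynomial of this submatrix. The signs are never specified, so the leaves carry the polynomials $\mu[H_\sigma,-H_\sigma]$. A convex combination of siblings is obtained by changing the distribution of $t_{k+1}$. The labels remain independent, so Lemma~\ref{labels} shows that we have an interlacing family.

Let $q_N$ be the polynomial at the root. Lemmas~\ref{leaf} and \ref{twosided} give $\min_\sigma\|H_\sigma\|\le2\mr q_N$. As $N\to\infty$, the probability of a tie between times tends to zero, so $q_N\to q$. Both claims follow.
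\end{proof}

\section{Simplifying the Problem}
We now remove the orderings from the definition of $q$. For a directed cycle $C$ on $|C|\ge2$ distinct indices, let $A(C)$ be the product of the entries of $A$ along $C$. If $A$ has zero diagonal, then
\begin{equation}\label{cycles}
\det(xI-A)=\sum_{\mathcal C}x^{u(\mathcal C)}\prod_{C\in\mathcal C}\big(-A(C)\big).
\end{equation}
Here $\mathcal C$ ranges over collections of vertex-disjoint directed cycles of length at least two, and $u(\mathcal C)$ counts the uncovered indices.

For a list $\mathbf c=(c_a)$ of positive numbers with $\sum_ac_a^2<\infty$, define
\[
w_k(\mathbf c)=\sum_a\big(c_a^k+(-c_a)^k\big),\qquad
\chi_{\mathbf c}(x)=\sum_{\mathcal C}x^{u(\mathcal C)}\prod_{C\in\mathcal C}\big(-w_{|C|}(\mathbf c)\,P(C)\big).
\]
For finite lists, this is an additive characteristic polynomial in the sense of Mohanty and O'Donnell \cite{mo}, formed from the matrices $\pm c_aP$.

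\begin{lemma}\label{evaluate}
Put $b_m=1/(\pi(2m+1))$ for $m\ge0$. Then
\[
\E_\sigma\det(xI-H_\sigma)=\chi_{(2b_0,2b_1,2b_2,\dots)}(x)
\qquad\text{and}\qquad
q(x)=\chi_{(b_0,b_0,b_1,b_1,\dots)}(x).
\]
\end{lemma}
\begin{proof}
Generate $\sigma$ from independent uniform times $t_j\in[0,1]$. Then $(H_\sigma)_{jk}=K(t_j,t_k)P_{jk}$, where $K(s,t)=i\sgn(s-t)$. Disjoint cycles in \eqref{cycles} involve independent times. For a cycle of length $k$, we have
\[
\E H_\sigma(C)=P(C)\operatorname{tr}K^k,
\]
where $K$ is viewed as a Hilbert--Schmidt operator on $L^2[0,1]$.

Direct integration gives $Ke^{i\theta t}=(2/\theta)e^{i\theta t}$ whenever $\theta$ is an odd multiple of $\pi$. These functions form an orthonormal basis, so the eigenvalues of $K$ are $\pm2b_m$. This proves the first identity.

In $q$, a cycle must also lie entirely in $T$ or entirely in $T^c$. Averaging over $T$ multiplies its weight by $2^{-k}(1+(-1)^k)$, independently for disjoint cycles. The resulting weight is $2\sum_m(b_m^k+(-b_m)^k)$, as claimed.
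\end{proof}

\section{Bounding the Expected Characteristic Polynomial}
We will use the multivariate barrier argument of Marcus, Spielman and Srivastava. Recall that a real polynomial is \emph{real stable} if it has no zero with all coordinates in the open upper half-plane. An example is $\det(I+\sum_jz_jA_j)$ with all $A_j\succeq0$.

\begin{lemma}[Section 5 of \cite{mss2}]\label{barrier}
Let $p$ be real stable and positive on $z+[0,\infty)^n$. Let $\delta>0$, and suppose that $\partial_jp(z)/p(z)\le1-1/\delta$ for every $j$. Then $\prod_j(1-\partial_j)p$ is positive at $z+\delta\mathbf 1$.
\end{lemma}

The matrices $-c_aP$ are not positive semidefinite, but they have the same off-diagonal entries as $c_a(I-P)$. Making this replacement also removes all dependence on the diagonal of $P$.

\begin{lemma}\label{rootbound}
The polynomial $\chi_{\mathbf c}$ is real-rooted, and for every $u>\max_ac_a$,
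\[
\mr\chi_{\mathbf c}\le u+\sum_a\frac{c_a^2}{u-c_a}.
\]
\end{lemma}
\begin{proof}
By passing to a limit, we may assume that the list is finite. Let $Q$ range over the positive semidefinite matrices $c_aP$ and $c_a(I-P)$, with multiplicity. Put $\Gamma=\sum_ac_a$. Then
\begin{equation}\label{Qsum}
\sum_QQ_{jj}=\Gamma,\qquad\sum_QQ(C)=w_{|C|}(\mathbf c)P(C)\quad(|C|\ge2).
\end{equation}
With $y=x+\Gamma$ and $Z=\diag(z_1,\dots,z_n)$, define
\[
p(z)=\prod_Q\det(I+y^{-1}ZQ).
\]
Expanding in principal minors gives
\[
y^n\prod_j(1-\partial_j)p\,\Big|_{z=0}
=\sum_{(T_Q)\text{ disjoint}}y^{\,n-\sum_Q|T_Q|}\prod_Q\det(-Q[T_Q]).
\]
Now expand each minor in cycles. An index on no cycle of length at least two contributes $y-\sum_QQ_{jj}=x$ in total. By \eqref{Qsum}, a longer cycle contributes $-w_{|C|}(\mathbf c)P(C)$. Therefore
\begin{equation}\label{chimixed}
\chi_{\mathbf c}(x)=y^n\prod_j(1-\partial_j)p\,\Big|_{z=0}.
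\end{equation}

Write each $Q$ as the Gram matrix of vectors $v_{Q,j}$, and let $A_j=\bigoplus_Qv_{Q,j}v_{Q,j}^*$. Then $p(z)=\det(I+y^{-1}\sum_jz_jA_j)$. So \eqref{chimixed} is a mixed characteristic polynomial up to a power of $y$, and is real-rooted by Theorem~\ref{mixed}. Also, $p$ is real stable when $y>0$.

Suppose that $x\ge u+\sum_ac_a^2/(u-c_a)$, and put $\delta=y/u$. Since every $Q$ has norm less than $u$, the polynomial $p$ is positive on $-\delta\mathbf 1+[0,\infty)^n$. At the point $-\delta\mathbf 1$,
\[
\frac{\partial_jp}{p}=\frac1y\sum_Q\big[Q(I-Q/u)^{-1}\big]_{jj}
\le\frac1y\sum_a\frac{c_a\big(P_{jj}+1-P_{jj}\big)}{1-c_a/u}
=\frac1y\Big(\Gamma+\sum_a\frac{c_a^2}{u-c_a}\Big)\le1-\frac1\delta.
\]
Lemma~\ref{barrier} and \eqref{chimixed} now give $\chi_{\mathbf c}(x)>0$.
\end{proof}

\begin{theorem}\label{uniform}
Every positive semidefinite matrix $B$ satisfies $\ell(B)\le1.79\|B\|$, and every Hermitian matrix satisfies $\ell(B)\le3.58\|B\|$. For real matrices, the constants can be replaced by $1.5$ and $3$.
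\end{theorem}
\begin{proof}
We have $\sum_mb_m^2=1/8$, and $b_m\le1/(3\pi)$ for $m\ge1$. Lemmas~\ref{evaluate} and \ref{rootbound}, with $u=0.8$, give
\[
\mr q\le0.8+2\left(\frac{\pi^{-2}}{0.8-1/\pi}+\frac{1/8-\pi^{-2}}{0.8-1/(3\pi)}\right)<1.29.
\]
By Lemma~\ref{select} and \eqref{LH}, $\ell(P)\le1.79$ whenever $0\preceq P\preceq I$. For $B\ne0$, take $P=B/\|B\|$ in the positive semidefinite case, and $P=(I+B/\|B\|)/2$ in general.

If $P$ is real, then $H_\sigma^T=-H_\sigma$, so the spectrum of $H_\sigma$ is symmetric about zero. Running the proof of Lemma~\ref{select} with all signs equal to $1$ gives an ordering with $\|H_\sigma\|\le\mr\E_\sigma\det(xI-H_\sigma)$. Taking $u=1.3$, this root is at most
\[
1.3+\frac{4\pi^{-2}}{1.3-2/\pi}+\frac{1/2-4\pi^{-2}}{1.3-2/(3\pi)}<2.
\]
Thus $\ell(P)\le1.5$.
\end{proof}

\section{The Sharp Constant}
Let $v_1,\dots,v_N\in\mathbb C^d$ be an ordered list of vectors, and let $V$ be the matrix with these columns. Let $M$ be the lower triangular part of $V^*V$ with its diagonal halved, so that
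\[
M+M^*=V^*V.
\]
For real $\theta$, define the unitary matrices
\[
C_j(\theta)=I+\frac{i\theta\,v_jv_j^*}{1-i\theta\|v_j\|^2/2},\qquad U(\theta)=C_N(\theta)\cdots C_1(\theta).
\]
The following is the classical product formula for a Liv\v sic characteristic function. Note that $I-i\theta M$ is triangular with nonzero diagonal, and hence invertible.

\begin{lemma}\label{transfer}
$U(\theta)=I+i\theta V(I-i\theta M)^{-1}V^*$.
\end{lemma}
\begin{proof}
Given $u_0$, let $\xi$ solve $(I-i\theta M)\xi=V^*u_0$, and put $u_j=u_0+i\theta\sum_{k\le j}v_k\xi_k$. Row $j$ of the equation says that $(1-i\theta\|v_j\|^2/2)\xi_j=v_j^*u_{j-1}$. Hence $u_j=C_j(\theta)u_{j-1}$, and $U(\theta)u_0=u_0+i\theta V\xi$.
\end{proof}

Singular values of the truncation produce eigenvalues of the palindromic product
\[
W(\theta)=U(-\theta)^*U(\theta)=C_1(\theta)\cdots C_N(\theta)\,C_N(\theta)\cdots C_1(\theta).
\]

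\begin{lemma}\label{criterion}
Let $\tau>0$, and let $s>\tau/2$ be a singular value of $M-\frac\tau2I$. Put
\[
\beta=\arcsin\frac{\tau}{2s},\qquad\theta=\frac1{s\cos\beta}.
\]
Then $e^{i(\pi+2\beta)}$ is an eigenvalue of $W(\theta)$.
\end{lemma}
\begin{proof}
Let $x,y$ be a corresponding pair of singular vectors, and put $\varphi=Vy$. Using $M^*=V^*V-M$, we have
\[
Mx=\tfrac\tau2x+sy,\qquad My=V^*\varphi-sx-\tfrac\tau2y.
\]
The numbers $\alpha_\pm=\sin\beta\pm i\cos\beta$ are the roots of $\alpha^2-(\tau/s)\alpha+1$. It follows that the vectors $\xi_\pm=x+\alpha_\pm y$ satisfy
\[
M\xi_\pm=\alpha_\pm V^*\varphi\mp i\theta^{-1}\xi_\pm,
\qquad\text{that is,}\qquad
(I\mp i\theta M)\xi_\pm=\mp i\theta\alpha_\pm V^*\varphi.
\]
If $\varphi=0$, then $\xi_+=\xi_-=0$ and so $x=y=0$. Thus $\varphi\ne0$. Lemma~\ref{transfer} gives
\[
U(\pm\theta)\,\alpha_\pm\varphi=\alpha_\pm\varphi-V\xi_\pm=-Vx.
\]
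Therefore $W(\theta)\varphi=(\alpha_-/\alpha_+)\varphi=-e^{2i\beta}\varphi$.
\end{proof}

If $\sum_jv_jv_j^*=I$ and the vectors are short, one can hope to order them so that $U(\theta)$ is close to $e^{i\theta}I$. The leading error consists of commutators. These are even in $\theta$, so they cancel in $W(\theta)$, as they do in Strang's symmetric splitting. The next theorem makes this precise, and is proved in Appendix~\ref{app}. From now on, all implied constants are absolute.

\begin{restatable}{theorem}{splitting}\label{splitting}
There is an absolute constant $\tau_0>0$ with the following property. If $\sum_jv_jv_j^*=I$ and $\|v_j\|^2\le\tau\le\tau_0$ for all $j$, then the vectors can be ordered so that
\[
\|W(\theta)-e^{2i\theta}I\|=O\big(\tau^{3/2}\log(1/\tau)\big)\qquad\text{for all }0\le\theta\le2.
\]
\end{restatable}

\begin{theorem}\label{main}
For $\Lambda\ge2$,
\[
\frac{2\Lambda-1}\pi-O\!\left(\frac1\Lambda\right)\le F(\Lambda)\le\frac{2\Lambda-1}\pi+O\!\left(\frac{\log\Lambda}{\sqrt\Lambda}\right).
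\]
\end{theorem}
\begin{proof}
We begin with the upper bound. By Theorem~\ref{uniform}, we may assume that $\tau=1/\Lambda$ is smaller than any given absolute constant. Let $B$ be positive semidefinite with unit diagonal and $\|B\|\le\Lambda$. Write $\tau B$ as the Gram matrix of $v_1,\dots,v_n$. Then $\|v_j\|^2=\tau$ and $\sum_jv_jv_j^*\preceq I$. Append short multiples of the eigenvectors of $I-\sum_jv_jv_j^*$, each of squared norm at most $\tau$, to make the sum equal to $I$.

Order the enlarged list by Theorem~\ref{splitting}, and let $\sigma$ be the induced ordering of the original indices. Up to a permutation, $\tau L_\sigma(B)$ is a principal submatrix of $M-\frac\tau2I$. Put $\epsilon=\tau^{3/2}\log(1/\tau)$. It suffices to prove that
\begin{equation}\label{goal}
s:=\big\|M-\tfrac\tau2I\big\|\le\frac{2-\tau}\pi+O(\epsilon).
\end{equation}

This holds if $s<0.6$, since $\tau$ is small. Otherwise, the numbers in Lemma~\ref{criterion} satisfy
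\[
\theta=\frac1s+O(\tau^2)\le2,\qquad 2\beta=\frac\tau s+O(\tau^3)\le1.
\]
That lemma and Theorem~\ref{splitting} give $|e^{2i\theta}-e^{i(\pi+2\beta)}|=O(\epsilon)$. Since $|2\theta-\pi-2\beta|\le\pi+1<2\pi$, it follows that $2\theta=\pi+2\beta+O(\epsilon)$. Hence $(2-\tau)/s=\pi+O(\epsilon)$, which proves \eqref{goal}.

For the lower bound, let $J$ be the $n\times n$ all-ones matrix, where $n=\lceil\Lambda\rceil$. All its orderings are equivalent. The standard formula for the norm of a triangular matrix of ones gives
\begin{equation}\label{ones}
\ell(J)=\frac1{2\sin(\pi/(4n-2))}\ge\frac{2n-1}\pi.
\end{equation}
Take $B=I+\rho(J-I)$ with $\rho=(\Lambda-1)/(n-1)$. This is positive semidefinite with unit diagonal and norm $\Lambda$. Moreover,
\[
\ell(B)\ge\frac{\rho(2n-1)}\pi=\frac{2\Lambda-2+\rho}\pi,
\]
and $\rho=1-O(1/\Lambda)$.
\end{proof}

\begin{corollary}
There is an absolute constant $\Lambda_0$ such that
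\[
\ell(B)\le\frac2\pi\|B\|
\]
for every positive semidefinite $B$ with unit diagonal and with $\|B\|\ge\Lambda_0$ or $\|B\|\le1+1/\Lambda_0$. The constant $2/\pi$ is optimal in both ranges.
\end{corollary}
\begin{proof}
Theorem~\ref{main} gives $F(\Lambda)\le2\Lambda/\pi$ for all $\Lambda\ge\Lambda_0$, which covers the first range. If $\|B\|=1$, then $B=I$. If $1<\Lambda=\|B\|\le1+1/\Lambda_0$, consider $B'=(\Lambda I-B)/(\Lambda-1)$. It is positive semidefinite with unit diagonal and norm at most $\Lambda/(\Lambda-1)$. This last number exceeds $\Lambda_0$, so
\[
\ell(B)=(\Lambda-1)\ell(B')\le2\Lambda/\pi.
\]
Optimality follows from \eqref{ones}, by taking $J$ and $(nI-J)/(n-1)$ with $n\to\infty$.
\end{proof}

Finally, $2J/n-I$ has norm $1$, and $\ell(2J/n-I)\to4/\pi$. So the best constant for arbitrary Hermitian matrices lies between $4/\pi$ and $3.58$.

\appendix

\section{Splitting argument}\label{app}
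\splitting*

We build the ordering by repeated halving, using the following form of the Kadison--Singer theorem.

\begin{theorem}[Corollary 1.5 of \cite{mss2}]\label{ks}
If $\sum_ju_ju_j^*=I$ and $\|u_j\|^2\le\delta$ for all $j$, then the indices can be split into two sets, on each of which $\|\sum u_ju_j^*\|\le(1/\sqrt2+\sqrt\delta)^2$.
\end{theorem}

The two sums add up to $I$. So when $\delta\le1$, each is within $(1+\sqrt2)\sqrt\delta$ of $I/2$.

For a set $S$ of indices, write $Y_S=\sum_{j\in S}v_jv_j^*$. Put $h_k=2^{-k}$. Assume that $\tau\le1/3600$, and let $k_*$ be the first integer with $h_{k_*}<3600\tau$. Then $h_{k_*}\ge1800\tau$ and $1\le k_*=O(\log(1/\tau))$.

\begin{lemma}\label{tree}
There is a binary tree of successive partitions of the indices, of depth $k_*$, in which every set $S$ at depth $k$ satisfies
\[
\|Y_S-h_kI\|\le30\sqrt{\tau h_k}.
\]
\end{lemma}
\begin{proof}
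This holds at depth zero. Suppose that it holds for $S$ at depth $k<k_*$. Since $h_k\ge3600\tau$, we have $\frac12h_kI\preceq Y_S\preceq\frac32h_kI$. Apply Theorem~\ref{ks} to the vectors $Y_S^{-1/2}v_j$ for $j\in S$, with $\delta=2\tau/h_k$. Each part $S'$ satisfies
\[
\|Y_{S'}-Y_S/2\|\le\tfrac32h_k(1+\sqrt2)\sqrt{2\tau/h_k}\le6\sqrt{\tau h_k}.
\]
Hence $\|Y_{S'}-h_{k+1}I\|\le21\sqrt{\tau h_k}\le30\sqrt{\tau h_{k+1}}$.
\end{proof}

Order each leaf by applying Theorem~\ref{uniform} to its Gram matrix. Order each other set by listing its first child and then its second. Let $U_S$ be the product $U$ associated with the ordered set $S$.

\begin{lemma}\label{merge}
Let $\tau$ be sufficiently small, and fix $\theta\in[0,2]$. For each set $S$ at depth $k$ there is a unitary matrix $R_S$ such that, for both choices of sign,
\[
\|R_S-I\|\le a_k,\qquad\|U_S(\pm\theta)-e^{\pm i\theta Y_S}R_S\|\le e_k.
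\]
Here $a_{k_*}=O(\tau^2)$, $e_{k_*}=O(\tau^3)$, and for $k<k_*$,
\begin{align}
a_k&\le2a_{k+1}+O(\tau h_k),\label{arec}\\
e_k&\le2e_{k+1}+O\big(a_{k+1}\sqrt{\tau h_k}+(\tau h_k)^{3/2}\big).\label{erec}
\end{align}
\end{lemma}
\begin{proof}
First let $S$ be a leaf, with associated matrices $V$ and $M$, and put $Y=Y_S=VV^*$. Lemma~\ref{tree} gives $\|Y\|=O(\tau)$. By our choice of ordering, $\|M\|\le1.79\|Y\|+\tau/2=O(\tau)$. Expanding the inverse in Lemma~\ref{transfer}, and using $V(M+M^*)V^*=Y^2$, we get
\[
U_S(\pm\theta)=I\pm i\theta Y-\tfrac12\theta^2Y^2+Z+O(\tau^3),
\qquad Z=-\tfrac12\theta^2V(M-M^*)V^*.
\]
The matrix $Z$ is skew-Hermitian, has norm $O(\tau^2)$, and does not depend on the sign. So we may take $R_S=e^Z$.

Now let $S$ have depth $k<k_*$, and use the subscripts $1$ and $2$ for its children. Then $U_S=U_2U_1$. Since all the factors are unitary,
\[
\big\|U_S(\pm\theta)-e^{\pm i\theta Y_2}R_2\,e^{\pm i\theta Y_1}R_1\big\|\le2e_{k+1}.
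\]
Put $X_r=Y_r-h_{k+1}I$ and $\eta=30\sqrt{\tau h_{k+1}}$, so that $\|X_r\|\le\eta\le1$. The commutator of $R_2$ with $e^{\pm i\theta Y_1}$ has the same norm as
\[
[R_2-I,\;e^{\pm i\theta X_1}-I],
\]
which is $O(a_{k+1}\eta)$. So we can interchange these two factors at that cost. Next, Taylor expansion gives
\[
e^{\pm i\theta X_2}e^{\pm i\theta X_1}=e^{\pm i\theta(X_1+X_2)}e^{Z}+O(\eta^3),
\qquad Z=-\tfrac12\theta^2[X_2,X_1].
\]
Again $Z$ is skew-Hermitian and independent of the sign, and its norm is $O(\eta^2)$. Taking $R_S=e^ZR_2R_1$ proves \eqref{arec} and \eqref{erec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitting}]
Dividing \eqref{arec} by $h_k$ gives $a_k/h_k\le a_{k+1}/h_{k+1}+O(\tau)$. Since $a_{k_*}/h_{k_*}=O(\tau)$, we obtain $a_k=O(k_*\tau h_k)$ at every depth. Iterating \eqref{erec} now yields
\[
e_0\le2^{k_*}e_{k_*}+\sum_{k<k_*}2^k\,O\big(k_*(\tau h_k)^{3/2}\big)
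=O(\tau^2)+O(k_*\tau^{3/2})\sum_{k\ge0}2^{-k/2}
=O\big(\tau^{3/2}\log(1/\tau)\big).
\]
At the root of the tree we have $Y_S=I$. Thus $U(\theta)$ and $U(-\theta)$ are within $e_0$ of $e^{i\theta}R$ and $e^{-i\theta}R$, for one and the same unitary matrix $R$. It follows that
\[
\|W(\theta)-e^{2i\theta}I\|=\|U(-\theta)^*U(\theta)-e^{2i\theta}R^*R\|\le2e_0.
\]
The ordering did not depend on $\theta$, so this completes the proof.
\end{proof}

\end{document}
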